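# Absolute continuity of Wasserstein barycenters without global curvature or entropy bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb P$ be a probability measure on the $p$-Wasserstein space that gives positive mass to absolutely continuous measures. For $p\ge2$ we prove that its barycenter is unique and absolutely continuous on every proper geodesic space that is locally isomorphic to finite-dimensional RCD spaces. This covers all complete Riemannian manifolds, with no curvature assumption, and all $\mathrm{RCD}(K,N)$ spaces, with no entropy assumption. For $1<p<2$ the statement fails, even on the real line. On Riemannian and Finsler manifolds we also prove, for every $p>1$, that barycenters inherit absolute continuity with respect to Hausdorff measures. For $p<2$ the dimension is multiplied by $p-1$, and this factor is sharp on the line.

## 1. Introduction

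Let $(X,d)$ be a proper geodesic space and let $1<p<\infty$. Let $\mathcal P_p(X)$ be the $p$-Wasserstein space, and write $\mathcal W=W_p^p$. A *barycenter* of $\mathbb P\in\mathcal P_p(\mathcal P_p(X))$ is a minimizer of
$$\nu\longmapsto\int\mathcal W(\nu,\mu)\,d\mathbb P(\mu),\qquad \nu\in\mathcal P_p(X).$$
Barycenters exist by Le Gouic and Loubes [LL]. We say that $\mathbb P$ *gives mass* to a class of measures if the class contains a Borel set of positive $\mathbb P$-measure.

### Previous results

For $p=2$, absolute continuity of barycenters was studied by Agueh and Carlier [AC] in $\mathbb R^n$, by Kim and Pass [KP] on compact manifolds, and by Jiang [J] on Alexandrov spaces. The strongest results known to me are the following.

* **Manifolds, $p=2$.** Ma [Ma] proved that on a complete Riemannian manifold *with a lower Ricci bound*, the barycenter is absolutely continuous whenever $\mathbb P$ gives mass to absolutely continuous measures. He needs no curvature bound for finitely many compactly supported measures.
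* **$\mathrm{RCD}(K,N)$ spaces, $p=2$.** Han, Liu and Zhu [HLZ] proved absolute continuity when $\mathbb P$ gives mass to measures *of finite entropy*. They also proved it for finitely many measures, one of which is absolutely continuous. Bertrand and Ma [BM], who treat metric graphs, remark that the entropy condition is probably unnecessary.
* **Other exponents.** For *finitely many* measures on $\mathbb R^n$, one of which is absolutely continuous, the barycenter is absolutely continuous for every $1<p<\infty$. See Brizzi, Friesecke and Ried [BFR] and Brizzi and Portinale [BP, Theorem 2.4].

There are also results for finitely many measures on smooth normed spaces [HL2] and on ideal sub-Riemannian manifolds [Lin].

### New results

**Definition.** Let $\mathfrak m$ be a locally finite Borel measure with full support on a proper geodesic space $(X,d)$. We call $(X,d,\mathfrak m)$ *locally RCD* if for every $o\in X$ there exist

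* a radius $r\in(0,1]$,
* an $\mathrm{RCD}(K,N)$ space $(X',d',\mathfrak m')$ with full support, where $K\in\mathbb R$ and $1<N<\infty$,
* a measure-preserving isometry from $B(o,5r)$ onto a ball $B(o',5r)\subset X'$, sending $o$ to $o'$.

All these data may depend on $o$. We call $B(o,r)$ a *small ball* and $U=B(o,5r)$ its *chart*. We identify $U$ with its image in $X'$.

Every $\mathrm{RCD}(K,N)$ space with $N<\infty$ is locally RCD. So is every complete connected Riemannian manifold. Indeed, take normal coordinates at $o$ and a small $r$, and extend the metric of $B(o,15r)$ to a metric on $\mathbb R^n$ that is Euclidean outside a compact set. The extension is complete, has bounded curvature, and induces the original distances on $B(o,5r)$.

**Theorem A.** *Let $(X,d,\mathfrak m)$ be locally RCD and let $2\le p<\infty$. If $\mathbb P\in\mathcal P_p(\mathcal P_p(X))$ gives mass to $\{\mu:\mu\ll\mathfrak m\}$, then $\mathbb P$ has a unique barycenter $\nu$, and $\nu\ll\mathfrak m$.*

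Theorem A removes the Ricci bound from Ma's theorem and the entropy condition from the $\mathrm{RCD}(K,N)$ theorem of Han, Liu and Zhu. It also extends both to all $p\ge2$.

On smooth spaces we prove a finer statement, which applies to singular measures as well. Write $\mu\ll\mathcal H^s$ if $\mu$ vanishes on every Borel set of zero $s$-dimensional Hausdorff measure. Finsler metrics are assumed reversible, smooth off the zero section, and strongly convex.

**Theorem B.** *Let $M$ be a complete connected Riemannian or Finsler manifold of dimension $n$, without boundary. Let $1<p<\infty$, $b=\min\{1,p-1\}$ and $0<s\le n$. If $\mathbb P\in\mathcal P_p(\mathcal P_p(M))$ gives mass to $\{\mu:\mu\ll\mathcal H^s\}$, then every barycenter $\nu$ of $\mathbb P$ satisfies $\nu\ll\mathcal H^{bs}$.*

Taking $s=n$ and $p\ge2$ gives absolute continuity on all such manifolds. This holds although the entropy Jensen inequality for barycenters fails in every non-Euclidean finite-dimensional normed space [HL1].

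The last result shows that the restrictions involving $p$ are necessary.

**Theorem C.** *Let $1<p<2$ and $p-1<a\le1$. Let $\nu$ be a probability measure on $[0,1]$ whose distribution function is $a$-Hölder on $\mathbb R$. Then $\nu$ is the unique barycenter of some $\mathbb P=\sum_{k\ge0}\lambda_k\delta_{\mu_k}$, where every $\mu_k$ has a bounded density and all the $\mu_k$ are supported in one compact interval.*

For $a<1$ we may take the self-similar Cantor measure of dimension $a$. Hence Theorem A fails for every $p\in(1,2)$, in contrast with the case of finitely many measures. The same example shows that the exponent $bs$ in Theorem B cannot be increased when $s=n=1$.

### Methods

The idea of running the heat flow from a barycenter comes from [HLZ]. We run a truncated heat flow from a piece of the singular part only. We show that the transport cost to *each* absolutely continuous measure then decreases at an infinite rate, while the cost to any other measure increases at a controlled rate. No uniformity over the absolutely continuous measures is needed.

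Lemma 3 uses the device of discretizing one marginal, as in [FJ, CH]. Theorem B is proved independently of Theorem A. It uses a continuum version of multi-marginal cyclical monotonicity; compare [BFR] for finitely many measures.

## 2. Preliminaries

Geodesics are minimizing, have constant speed, and are parametrized on $[0,1]$. We write $\ell(\gamma)$ for the length and $e_t(\gamma)=\gamma_t$. A coupling is *$p$-optimal* if it is optimal for the cost $d^p$. The letter $C$ denotes constants that may change from line to line.

We use the following standard facts [V, Chapters 4, 5 and 7]. The support of an optimal coupling is cyclically monotone. Every coupling has the form $(e_0,e_1)_\#\eta$ for a measure $\eta$ on geodesics. If that coupling is $p$-optimal, then so is $(e_s,e_t)_\#\eta'$ for all $\eta'\le\eta$ and $s,t\in[0,1]$.

We also use five published results on an $\mathrm{RCD}(K,N)$ space $(X',d',\mathfrak m')$ with $N<\infty$.

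**(F1)** $X'$ is non-branching: two geodesics that agree on a nontrivial initial interval are equal [D].

**(F2)** Let $\eta$ be a finite measure on geodesics lying in a set of diameter at most $10$, with $(e_0,e_1)_\#\eta$ being $2$-optimal. If $(e_0)_\#\eta\le L\mathfrak m'$, then $(e_{1/2})_\#\eta\le C(K,N)L\mathfrak m'$ [CM, Theorem 1.1].

**(F3)** For $p>1$, every $p$-optimal coupling of finite cost with absolutely continuous first marginal is induced by a map. This is the main theorem of [CH], which applies by (F1) and the measure contraction property.

**(F4)** Let $\operatorname{Ent}(\rho\,\mathfrak m')=\int\rho\log\rho\,d\mathfrak m'$, and let $\operatorname{Ent}=+\infty$ on measures that are not absolutely continuous. This functional is lower semicontinuous on $\mathcal P_2(X')$. The heat flow $H_t$ on $\mathcal P_2(X')$ satisfies $H_t\alpha=\int H_t\delta_x\,d\alpha(x)$, and $H_t\alpha\to\alpha$ in $W_2$ as $t\downarrow0$. For $\sigma\in\mathcal P_2(X')$ of finite entropy it satisfies the evolution variational inequality [AGS, AGMR]
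$$W_2^2(H_t\alpha,\sigma)-W_2^2(\alpha,\sigma)\le\int_0^t\big[2\operatorname{Ent}(\sigma)-2\operatorname{Ent}(H_u\alpha)-KW_2^2(H_u\alpha,\sigma)\big]\,du .$$

**(F5)** If $d'(x,w)\le1$ and $0<t\le1$, then
$$\int d'(z,w)^2\,dH_t\delta_x(z)\le d'(x,w)^2+C(K,N)\,t.$$
This is the two-time Wasserstein expansion bound for the heat flow in [EKS], applied to $\delta_x$ and $\delta_w$ at times $t$ and $0$.

## 3. Proof of Theorem A

In this section $X$ is locally RCD and $p\ge2$.

### 3.1. Three geometric lemmas

**Lemma 1.** *The space $X$ is non-branching. Moreover, for every compact $B\subset X$ and every $\theta_0\in(0,1)$ there is a constant $C$ with the following property. Let $\eta$ be a finite measure on geodesics contained in $B$, all starting at the same point. If $(e_1)_\#\eta\le L\mathfrak m$, then $(e_\theta)_\#\eta\le CL\mathfrak m$ for all $\theta\in[\theta_0,1]$.*

*Proof.* Two branching geodesics would contradict (F1) in a chart around the branching point.

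Cover $B$ by finitely many small balls $B(o_j,r_j)$. Choose an integer $k$ with $1/k\le\theta_0$ and $2\operatorname{diam}(B)/k\le\min_jr_j$. Given $\theta\in[\theta_0,1)$, put $\delta=(1-\theta)/k$.

Let $s\in\{1,1-\delta,\dots,\theta+\delta\}$, so that $s-2\delta\ge0$, and suppose that $(e_s)_\#\eta\le L_s\mathfrak m$. Split $\eta=\sum_j\eta_j$ according to the first ball $B(o_j,r_j)$ that contains $\gamma_s$. For $\eta_j$-almost every $\gamma$, the geodesic $t\mapsto\gamma_{s-2\delta t}$ lies in $B(o_j,2r_j)$.

A coupling with a Dirac marginal is $2$-optimal. Hence $(e_s,e_{s-2\delta})_\#\eta_j$ is $2$-optimal in $X$. It is also $2$-optimal in the RCD model of the $j$-th chart, because both marginals are concentrated in the chart. By (F2), $(e_{s-\delta})_\#\eta_j\le C_jL_s\mathfrak m$. Sum over $j$ and iterate $k$ times. ∎

The next lemma bounds the cost to a possibly distant point by a quadratic cost to a point of the chart. Given a small ball $B(o,r)$ with chart $U$ and a number $D\ge1$, set
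$$\Lambda=\frac{p^2(D+7)^{p-1}}{r},\qquad \theta(\ell)=\frac{p\,\ell^{p-2}}{2\Lambda}\quad(0\le\ell\le D),\qquad w(\gamma)=\gamma_{\theta(\ell(\gamma))},\tag{1}$$
with the convention $0^0=1$. The function $\theta$ is continuous, nondecreasing and at most $1/2$.

**Lemma 2.** *Let $\gamma$ be a geodesic of length $\ell\le D$ from $x\in B(o,r)$ to $y$. Put $w=w(\gamma)$ and $a=d(x,w)$. Then $a<r$, so $w\in B(o,2r)$. For every $z\in U$,*
$$d(z,y)^p\le\ell^p+\Lambda\big(d(z,w)^2-a^2\big)-\frac\Lambda2\big(d(z,w)-a\big)^2.\tag{2}$$

*Proof.* We have $a=p\ell^{p-1}/(2\Lambda)<r$, so $u:=d(z,w)\le7$. The function $g(v)=(v+\ell-a)^p$ satisfies $g(a)=\ell^p$ and $g'(a)=2\Lambda a$. Since $p\ge2$, it also satisfies $g''\le\Lambda$ on $[0,7]$. The triangle inequality and Taylor's formula give
$$d(z,y)^p\le g(u)\le\ell^p+2\Lambda a(u-a)+\tfrac\Lambda2(u-a)^2,$$
which is (2). ∎

**Lemma 3.** *Let $S\subset B(o,r)$ and $E\subset X$ be compact, with $1/D\le d\le D$ on $S\times E$. Let $\alpha$ be a probability measure on $S$, and let $\beta\le L\mathfrak m$ be a probability measure on $E$. Then there is a probability measure $\eta$ on geodesics such that $(e_0,e_1)_\#\eta$ is a $p$-optimal coupling of $\alpha$ and $\beta$, and $w_\#\eta$ has a bounded density.*

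*Proof.* The set $\mathcal G$ of geodesics from $S$ to $E$ is compact, and $w$ is continuous on $\mathcal G$. Let $C$ be the constant of Lemma 1 for a compact set containing these geodesics and for $\theta_0=\theta(1/D)$. We construct $\eta$ with $w_\#\eta\le CL\mathfrak m$. Note that this bound is preserved under weak limits.

Suppose first that $\alpha$ is supported on finitely many distinct points $x_i$. Lift a $p$-optimal coupling to a measure $\eta=\sum_i\eta_i$ on $\mathcal G$, where $\eta_i$ is the part starting at $x_i$.

*Step 1: $w_\#\eta_i\le CL\mathfrak m$.* Approximate $\theta$ uniformly on $[1/D,D]$ by nondecreasing step functions $\theta_k$, $k\ge1$, with values in $[\theta_0,1/2]$. Split $\eta_i$ according to the value of $\theta_k(\ell(\gamma))$. By Lemma 1, the image of each piece under $\gamma\mapsto\gamma_{\theta_k(\ell(\gamma))}$ is at most $CL\mathfrak m$. These images lie in disjoint annuli around $x_i$, because $\ell\mapsto\ell\,\theta_k(\ell)$ is strictly increasing. So their sum is also at most $CL\mathfrak m$. Let $k\to\infty$.

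*Step 2: the compact sets $w(\operatorname{supp}\eta_i)$ are pairwise disjoint.* Suppose that $\gamma\in\operatorname{supp}\eta_i$ and $\gamma'\in\operatorname{supp}\eta_j$ satisfy $w(\gamma)=w(\gamma')=w$. Let $y,y'$ be their final points and $\ell,\ell'$ their lengths. Put $a=d(x_i,w)$ and $a'=d(x_j,w)$. Apply (2) to $\gamma$ with $z=x_j$, and to $\gamma'$ with $z=x_i$. Together with cyclical monotonicity this gives
$$\ell^p+\ell'^p\le d(x_j,y)^p+d(x_i,y')^p\le\ell^p+\ell'^p-\Lambda(a-a')^2.$$
Hence $a=a'$, and both applications of (2) are equalities. In particular $d(x_j,y)=\ell$.

Follow $\gamma$ backwards from $y$ to $w$, and then $\gamma'$ backwards from $w$ to $x_j$. This path has length $\ell$, so it is a geodesic. It agrees with the reverse of $\gamma$ on $[0,1/2]$. Non-branching gives $x_i=x_j$.

Steps 1 and 2 yield $w_\#\eta\le CL\mathfrak m$.

For general $\alpha$, take finitely supported probability measures $\alpha_k\to\alpha$ on $S$. Let $\eta$ be a weak limit point of the corresponding measures on $\mathcal G$. Its endpoint coupling has cost $\lim_k\mathcal W(\alpha_k,\beta)=\mathcal W(\alpha,\beta)$, and the density bound passes to the limit. ∎

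### 3.2. Diffusing the singular part

**Proposition 4.** *Suppose that $\nu\in\mathcal P_p(X)$ is not absolutely continuous. Then there are measures $\nu_t\in\mathcal P_p(X)$, $0<t\le1$, and a constant $C$ such that the quotients*
$$\Delta_t(\mu)=\frac{\mathcal W(\nu_t,\mu)-\mathcal W(\nu,\mu)}{t}$$
*have the following properties.*

1. *$\Delta_t(\mu)\le C(1+\mathcal W(\nu,\mu))$ for all $\mu\in\mathcal P_p(X)$ and all $t\in(0,1]$.*
2. *$\Delta_t(\mu)\to-\infty$ as $t\downarrow0$, for every absolutely continuous $\mu\in\mathcal P_p(X)$.*

*Proof.* Choose a small ball $B(o,r)$ and a compact set $S\subset B(o,r)$ with $\mathfrak m(S)=0<\nu(S)$. Let $U$ be the chart, and let $H_t$ be the heat flow of its model $X'$.

For $x\in S$ and $z'\in X'$, define $q(x,z')=z'$ if $z'\in U$, and $q(x,z')=x$ otherwise. Then
$$d(q(x,z'),w)\le d'(z',w)\qquad\text{for all }w\in B(o,2r).\tag{3}$$
Indeed, if $z'\notin U$, then $d(x,w)<3r\le d'(z',w)$.

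Define a Markov kernel on $X$ by
$$Q_t(x,\cdot)=q(x,\cdot)_\#H_t\delta_x\quad(x\in S),\qquad Q_t(x,\cdot)=\delta_x\quad(x\notin S),$$
and put $\nu_t=Q_t\nu:=\int Q_t(x,\cdot)\,d\nu(x)$. Mass is moved only within $U$, so $\nu_t\in\mathcal P_p(X)$.

*Proof of property 1.* We claim that, for all $x,y\in X$,
$$\int d(z,y)^p\,Q_t(x,dz)\le d(x,y)^p+Ct\,\big(1+d(x,y)^p\big).\tag{4}$$
This is trivial for $x\notin S$. For $x\in S$, apply Lemma 2 with $D=1+d(x,y)$ to a geodesic from $x$ to $y$. By (3) and (F5),
$$\int \big(d(z,w)^2-a^2\big)\,Q_t(x,dz)\le Ct.$$
Also $\Lambda\le C(1+d(x,y)^p)$, so integrating (2) proves (4). Integrating (4) against an optimal coupling of $\nu$ and $\mu$ gives property 1.

*Proof of property 2.* Fix $\mu\ll\mathfrak m$ and a $p$-optimal coupling $\pi$ of $\nu$ and $\mu$. We have $\pi(S\times X)>0$ and $\mu(S)=0$. By inner regularity there is a compact set $E\subset X\setminus S$ on which the density of $\mu$ is bounded, and such that $\kappa:=\pi(S\times E)>0$.

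Let $\alpha$ and $\beta$ be the marginals of $\kappa^{-1}\pi|_{S\times E}$. Then $\beta$ has a bounded density. Choose $D\ge1$ with $1/D\le d\le D$ on $S\times E$, and define $\Lambda$ and $w$ by (1). Take $\eta$ from Lemma 3 and put $\sigma=w_\#\eta$.

We regard $\alpha$ and $\sigma$ also as measures on $X'$, and compute $W_2$ there. The measure $\sigma$ has bounded density and bounded support, so its entropy is finite. On the other hand $\operatorname{Ent}(\alpha)=+\infty$, since $\alpha$ is concentrated on $S$. Lower semicontinuity gives $\operatorname{Ent}(H_u\alpha)\to+\infty$ as $u\downarrow0$. By (F4),
$$\frac{W_2^2(H_t\alpha,\sigma)-W_2^2(\alpha,\sigma)}{t}\longrightarrow-\infty.\tag{5}$$

By the gluing lemma there are random variables $X_0$, $Z'$ and $\gamma$ such that

* $X_0$ has law $\alpha$, and $Z'$ has conditional law $H_t\delta_{X_0}$ given $X_0$;
* $\gamma$ has law $\eta$;
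* $(Z',w(\gamma))$ is a $2$-optimal coupling of $H_t\alpha$ and $\sigma$.

The variable $Z=q(X_0,Z')$ takes values in $U$ and has law $Q_t\alpha$. Using (2) and (3), we get
$$\begin{aligned}
\mathcal W(Q_t\alpha,\beta)\le\mathbb E\,d(Z,\gamma_1)^p
&\le\mathcal W(\alpha,\beta)+\Lambda\Big(\mathbb E\,d'(Z',w(\gamma))^2-\mathbb E\,d(\gamma_0,w(\gamma))^2\Big)\\
&\le\mathcal W(\alpha,\beta)+\Lambda\Big(W_2^2(H_t\alpha,\sigma)-W_2^2(\alpha,\sigma)\Big).
\end{aligned}\tag{6}$$

Now couple $\nu_t$ with $\mu$ in two pieces. Couple $\kappa Q_t\alpha$ optimally with $\kappa\beta$. On the remainder $\pi-\pi|_{S\times E}$, apply $Q_t$ to the first coordinate and use (4). Since $\int_{S\times E}d^p\,d\pi\ge\kappa\mathcal W(\alpha,\beta)$, we obtain
$$\Delta_t(\mu)\le\kappa\,\frac{\mathcal W(Q_t\alpha,\beta)-\mathcal W(\alpha,\beta)}t+C\big(1+\mathcal W(\nu,\mu)\big).$$
By (5) and (6), the right-hand side tends to $-\infty$. ∎

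### 3.3. Conclusion

*Absolute continuity.* Suppose that a barycenter $\nu$ is not absolutely continuous, and apply Proposition 4. Minimality gives $\int\Delta_t\,d\mathbb P\ge0$ for every $t$. The functions $\Delta_{1/k}$ have a common $\mathbb P$-integrable upper bound, and they tend to $-\infty$ on a set of positive measure. Fatou's lemma gives $\int\Delta_{1/k}\,d\mathbb P\to-\infty$, a contradiction.

*Uniqueness.* We first extend (F3) to $X$. Lift a $p$-optimal coupling with first marginal $\mu\ll\mathfrak m$ to a measure $\eta$ on geodesics, and disintegrate it as $\eta=\int\eta_x\,d\mu(x)$ over the starting point. Fix a small ball $B(o,r)$ and an integer $k\ge1$, and let
$$G=\{\gamma:\gamma_0\in B(o,r),\ \ell(\gamma)\le k\}.$$
For rational $\delta\in(0,r/k)$, the coupling $(e_0,e_\delta)_\#(\eta|_G)$ is $p$-optimal and lives in the chart. By (F3) it is induced by a map. Hence, for $\mu$-almost every $x$, the measure $\eta_x|_G$ is concentrated on geodesics that agree on $[0,r/k]$. By non-branching it is concentrated on a single geodesic. Letting $k\to\infty$ and covering $X$ by countably many small balls, we see that almost every $\eta_x$ is a Dirac mass.

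The rest is the usual convexity argument [KP, Ma]. Let $\nu_0$ and $\nu_1$ be barycenters. By minimality, the inequality
$$\mathcal W\big(\mu,\tfrac12(\nu_0+\nu_1)\big)\le\tfrac12\mathcal W(\mu,\nu_0)+\tfrac12\mathcal W(\mu,\nu_1)$$
is an equality for $\mathbb P$-almost every $\mu$, and so for some $\mu\ll\mathfrak m$. Let $\pi_i$ be an optimal coupling of this $\mu$ with $\nu_i$. Then $(\pi_0+\pi_1)/2$ is optimal, hence induced by a map. This forces $\pi_0=\pi_1$, and so $\nu_0=\nu_1$. ∎

## 4. Proof of Theorem B

Let $F$ be the norm on $TM$, and put $L=F^p$ and $c=d^p$. Then $c(x,y)$ is the minimum of $\int_0^1L(\gamma,\dot\gamma)\,dt$ over curves from $x$ to $y$, and geodesics attain it.

Choose, in a Borel way, the initial velocity $v(x,y)$ of a geodesic from $x$ to $y$, and set
$$\xi(x,y)=-\partial_vL\big(x,v(x,y)\big)\in T_x^*M.$$
This covector vanishes only when $x=y$. Off the zero section, the Legendre map $\partial_vL$ is a diffeomorphism and the exponential map is smooth. So there is a smooth map $\Phi:T^*M\setminus\{0\}\to M$ with
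$$y=\Phi\big(x,\xi(x,y)\big)\qquad(x\ne y).\tag{7}$$

Fix coordinates that identify an open subset of $M$ with $\mathbb R^n$. Let $|\cdot|$ be the Euclidean norm and $B$ the closed Euclidean unit ball. Countably many such sets $B$ cover $M$, so it suffices to prove that $\nu|_B\ll\mathcal H^{bs}$. On $B$, the distance $d$ is comparable to the Euclidean distance.

### 4.1. A local bound on the cost

**Lemma 5.** *There is a constant $C$ such that, for all $x\in B$, $y\in M$ and $|h|\le2$, we have $|\xi(x,y)|\le C(1+c(x,y))$ and*
$$c(x+h,y)\le c(x,y)+\xi(x,y)\cdot h+C\big(1+c(x,y)\big)|h|^{1+b}.\tag{8}$$

*Proof.* The derivatives $\partial_vL$ and $\partial_xL$ are smooth for $v\ne0$, and positively homogeneous in $v$ of degrees $p-1$ and $p$. This gives the bound on $\xi$. It also shows that $L$ is $C^1$ with a locally $b$-Hölder derivative.

Choose $\tau_0\in(0,1]$ such that all points within distance $\tau_0$ of $B$ lie in $2B$. Let $\gamma$ be the chosen geodesic from $x$ to $y$, and put $\tau=\tau_0/(1+d(x,y))$. For $u\in[0,1]$ define
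$$\zeta_h(u)=\gamma_{\tau u}+(1-u)h.$$
The pairs $(\zeta_h,\dot\zeta_h)$ stay in a compact convex subset of $\mathbb R^{2n}$ that does not depend on $x$, $y$ or $h$. Taylor's formula and the Euler–Lagrange equation for $\zeta_0$ give
$$\int_0^1L(\zeta_h,\dot\zeta_h)\,du\le\int_0^1L(\zeta_0,\dot\zeta_0)\,du+\tau^{p-1}\xi(x,y)\cdot h+C|h|^{1+b}.$$
This also holds for $x=y$, since the derivative of $L$ vanishes on the zero section.

Replace $\gamma|_{[0,\tau]}$ by $t\mapsto\zeta_h(t/\tau)$ to obtain a curve from $x+h$ to $y$. The reparametrization multiplies the action by $\tau^{1-p}$, and $\tau^{1-p}\le C(1+c(x,y))$. This proves (8). ∎

### 4.2. An averaged Hölder estimate

Let $\nu$ be a barycenter. Choose optimal couplings $\pi_\mu$ of $\nu$ and $\mu$ measurably in $\mu$ [V, Corollary 5.22]. Disintegrate $\mathbb P(d\mu)\,\pi_\mu(dx,dy)$ over its marginal $\mathbb P\otimes\nu$, and represent the resulting kernel as a Borel function of a uniform random variable.

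This yields the following representation. Let $\Omega=M\times[0,1]$, let $\lambda=\nu\otimes\mathrm{Leb}$, and let $x_\omega$ be the first coordinate of $\omega\in\Omega$. There is a Borel map $(\omega,\mu)\mapsto Y_\omega(\mu)\in M$ such that, for $\mathbb P$-almost every $\mu$, the law of $(x_\omega,Y_\omega(\mu))$ under $\lambda$ is $\pi_\mu$. Put
$$\xi_\omega(\mu)=\xi\big(x_\omega,Y_\omega(\mu)\big),\qquad k(\omega)=1+\int c\big(x_\omega,Y_\omega(\mu)\big)\,d\mathbb P(\mu).$$

The function $k$ is $\lambda$-integrable. On $\{k<\infty\}$, the map $\omega\mapsto(x_\omega,Y_\omega)$ is Borel with values in the separable metric space $M\times L^p(\mathbb P;M)$. Let $\Omega_*\subset\{k<\infty\}$ be the preimage of the support of its law. Then $\lambda(\Omega_*)=1$.

**Proposition 6.** *If $\omega,\omega'\in\Omega_*$, $x_\omega,x_{\omega'}\in B$, $0<\rho\le1$ and $|x_\omega-x_{\omega'}|\le\rho$, then*
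$$\int|\xi_\omega-\xi_{\omega'}|\,d\mathbb P\le C\big(k(\omega)+k(\omega')\big)\rho^{b}.\tag{9}$$

*Proof.* We first show that, for all $\omega,\omega'\in\Omega_*$, all $z,z'\in M$ and all Borel sets $A\subset\mathcal P_p(M)$,
$$\begin{aligned}\int\big[c(x_\omega,Y_\omega)+c(x_{\omega'},Y_{\omega'})\big]d\mathbb P\le{}&\int_{A^c}\big[c(z,Y_\omega)+c(z',Y_{\omega'})\big]d\mathbb P\\&+\int_A\big[c(z',Y_\omega)+c(z,Y_{\omega'})\big]d\mathbb P.\end{aligned}\tag{10}$$
Fix $z$, $z'$ and $A$. Both sides are continuous in $(x_\omega,Y_\omega)$ and $(x_{\omega'},Y_{\omega'})$. So if (10) fails for one pair in $\Omega_*$, it fails on a product $N_1\times N_2$ of sets of positive $\lambda$-measure.

Let $\lambda_i$ be the normalized restriction of $\lambda$ to $N_i$. Choose $\kappa>0$ such that $\lambda_0=\lambda-\kappa(\lambda_1+\lambda_2)$ is nonnegative, and put
$$\tilde\nu=(x_\cdot)_\#\lambda_0+\kappa(\delta_z+\delta_{z'}).$$
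For almost every $\mu\notin A$, the measure
$$\big(x_\cdot,Y_\cdot(\mu)\big)_\#\lambda_0+\kappa\,\delta_z\otimes Y_\cdot(\mu)_\#\lambda_1+\kappa\,\delta_{z'}\otimes Y_\cdot(\mu)_\#\lambda_2$$
couples $\tilde\nu$ and $\mu$. For $\mu\in A$, use the same formula with $z$ and $z'$ exchanged. Integrating the failure of (10) against $\lambda_1\otimes\lambda_2$ shows that these couplings have average cost strictly less than $\int\mathcal W(\nu,\mu)\,d\mathbb P$. This contradicts minimality, and (10) follows.

Suppose $x_\omega\in B$. Take $\omega'=\omega$ and $z=z'=x_\omega+h$ in (10). By (8),
$$0\le h\cdot\int\xi_\omega\,d\mathbb P+Ck(\omega)|h|^{1+b}$$
for all small $h$. Therefore
$$\int\xi_\omega\,d\mathbb P=0.\tag{11}$$

Now let $\omega,\omega',\rho$ be as in the statement, and let $e$ be a coordinate vector or its negative. Take
$$z=x_\omega,\qquad z'=x_\omega-\rho e,\qquad A=\{\mu:(\xi_\omega(\mu)-\xi_{\omega'}(\mu))\cdot e>0\}.$$
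Bound the four terms on the right of (10) by (8). All displacements have size at most $2\rho$, so
$$0\le(z'-x_{\omega'})\cdot\int\xi_{\omega'}\,d\mathbb P-\rho\int_A(\xi_\omega-\xi_{\omega'})\cdot e\,d\mathbb P+C\big(k(\omega)+k(\omega')\big)\rho^{1+b}.$$
The first term vanishes by (11). Divide by $\rho$ and sum over the $2n$ choices of $e$ to obtain (9). ∎

### 4.3. The covering argument

Let $\mathcal A$ be a Borel set of measures $\mu\ll\mathcal H^s$ with $\mathbb P(\mathcal A)>0$. After removing a null set, we may assume that $Y_\cdot(\mu)_\#\lambda=\mu$ for all $\mu\in\mathcal A$.

Suppose that a Borel set $Z\subset B$ has $\mathcal H^{bs}(Z)=0$ and $\nu(Z)>0$. Since $b\le1$, we also have $\mathcal H^s(Z)=0$, so $\mu(Z)=0$ for all $\mu\in\mathcal A$. Hence $Y_\omega(\mu)\ne x_\omega$, and thus $\xi_\omega(\mu)\ne0$, for almost all $(\omega,\mu)$ with $x_\omega\in Z$ and $\mu\in\mathcal A$. For $D\ge1$ set
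$$\Omega_D=\{\omega\in\Omega_*:x_\omega\in Z,\ k(\omega)\le D\},\qquad G=\{(\omega,\mu)\in\Omega_D\times\mathcal A:\ 1/D\le|\xi_\omega(\mu)|\le D\}.$$
Fix $D$ so large that $2\kappa:=(\lambda\otimes\mathbb P)(G)>0$.

For each $j\ge1$, partition $Z$ into countably many Borel sets $Z_{ji}$ of Euclidean diameter at most $\rho_{ji}\in(0,1]$, with
$$\sum_i\rho_{ji}^{bs}\le2^{-j}.\tag{12}$$
Let $\Omega_{ji}=\{\omega\in\Omega_D:x_\omega\in Z_{ji}\}$. Discard the empty sets, and choose a point $\omega_{ji}$ in each remaining $\Omega_{ji}$.

By (9) and Markov's inequality there is a constant $R$, independent of $i$ and $j$, such that
$$\mathbb P\big\{|\xi_\omega-\xi_{\omega_{ji}}|>R\rho_{ji}^b\big\}\le\kappa\qquad\text{for all }\omega\in\Omega_{ji}.$$
Consequently each of the sets
$$G_j=\bigcup_i\big\{(\omega,\mu)\in G:\ \omega\in\Omega_{ji},\ |\xi_\omega(\mu)-\xi_{\omega_{ji}}(\mu)|\le R\rho_{ji}^b\big\}$$
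has measure at least $\kappa$. So does $G_\infty=\limsup_jG_j$.

The map $\Phi$ is Lipschitz on the compact set $B\times\{1/(2D)\le|\xi|\le2D\}$. For large $j$, (12) gives $R\rho_{ji}^b\le1/(2D)$ for all $i$. By (7) there is then a constant $R'$ such that, for all large $j$,
$$d\big(Y_\omega(\mu),Y_{\omega_{ji}}(\mu)\big)\le R'\rho_{ji}^b\qquad\text{whenever }(\omega,\mu)\in G_j\text{ and }\omega\in\Omega_{ji}.$$
Thus, for $(\omega,\mu)\in G_\infty$, the point $Y_\omega(\mu)$ belongs to the Borel set
$$N_\mu=\bigcap_{J\ge1}\ \bigcup_{j\ge J}\ \bigcup_i\overline B\big(Y_{\omega_{ji}}(\mu),R'\rho_{ji}^b\big).$$

By (12), $\mathcal H^s(N_\mu)=0$ for every $\mu$. By Fubini's theorem, the section of $G_\infty$ at some $\mu\in\mathcal A$ has positive $\lambda$-measure. For this $\mu$ we get $\mu(N_\mu)>0$, which contradicts $\mu\ll\mathcal H^s$. ∎

## 5. Sharpness

### Proof of Theorem C

Put $b=p-1<a$ and $q=1/b>1$. Let $V$ be the distribution function of $\nu$. We construct increasing maps $T_k$ on $[0,1]$ that make $\nu$ absolutely continuous, and such that each $x$ is the weighted $p$-mean of the points $T_k(x)$.

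Let $V_0=0$. For $k\ge1$, let $V_k$ be the piecewise affine interpolation of $V$ at the points of $2^{-k}\mathbb Z\cap[0,1]$. Then $\|V-V_k\|_\infty\le C2^{-ka}$ and $\operatorname{Lip}(V_k)\le C2^{k(1-a)}$. Rescaling the differences $V_k-V_{k-1}$, we find $A\ge1$ and functions $f_k$ on $[0,1]$ with
$$V=A\sum_{k\ge1}2^{-ka}f_k,\qquad|f_k|\le1,\qquad\operatorname{Lip}(f_k)\le2^k.$$

Set $S=\sum_{k\ge1}2^{-ka}\ge1$ and $\varepsilon=1/(2AS)$. Choose $\delta>0$ with $q4^{q-1}\delta^q\le1$. Define
$$g_0=V-4AS,\qquad\lambda_0=\frac1{2A},$$
$$g_k=\delta2^{-kb}(2-f_k+\varepsilon V),\qquad\lambda_k=\delta^{-1}2^{-k(a-b)}\qquad(k\ge1).$$
The weights are summable because $a>b$. Moreover,
$$\sum_{k\ge0}\lambda_kg_k=\Big(\frac V{2A}-2S\Big)+\Big(2S-\frac VA+\varepsilon SV\Big)=0.\tag{13}$$
Normalize the weights to have sum $1$, which preserves (13). Let
$$T_k(x)=x+\operatorname{sgn}(g_k(x))\,|g_k(x)|^q,\qquad\mu_k=(T_k)_\#\nu.$$
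The maps $T_k$ are continuous and uniformly bounded, so the $\mu_k$ are supported in one compact interval.

*The densities are bounded.* We claim that there are constants $c_k>0$ with
$$T_k(x')-T_k(x)\ge c_k\big(V(x')-V(x)\big)\qquad(0\le x<x'\le1).\tag{14}$$
For $k=0$ this holds with $c_0=1$, because $-g_0\ge1$ and $q>1$. For $k\ge1$ we have $\delta2^{-kb}\le g_k\le4\delta2^{-kb}$. The mean value theorem for $t\mapsto t^q$ gives
$$T_k(x')-T_k(x)=x'-x+\vartheta\,\big[f_k(x)-f_k(x')+\varepsilon(V(x')-V(x))\big],$$
where
$$q\delta^q2^{-k}\le\vartheta\le q4^{q-1}\delta^q2^{-k}\le2^{-k}.$$
Since $\operatorname{Lip}(f_k)\le2^k$, (14) holds with $c_k=\varepsilon q\delta^q2^{-k}$.

By (14), $T_k$ is nondecreasing and $\mu_k(I)\le|I|/c_k$ for every interval $I$. So $\mu_k$ has a bounded density.

*The barycenter is $\nu$.* For $x\in[0,1]$, the function $z\mapsto\sum_k\lambda_k|z-T_k(x)|^p$ is strictly convex. Its derivative at $z=x$ equals $-p\sum_k\lambda_kg_k(x)$, which vanishes by (13). Hence $x$ is its unique minimizer.

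Let $Q$ be the quantile function of $\nu$. Then $\mu_k$ has quantile function $T_k\circ Q$. If $\tilde\nu\in\mathcal P_p(\mathbb R)$ has quantile function $\tilde Q$, then
$$\sum_k\lambda_k\mathcal W(\tilde\nu,\mu_k)=\int_0^1\sum_k\lambda_k\big|\tilde Q(t)-T_k(Q(t))\big|^p\,dt.$$
This is minimal exactly when $\tilde Q=Q$ almost everywhere. ∎

### RCD cannot be replaced by non-branching CD

Equip $\mathbb R^2$ with Lebesgue measure and the norm
$$\|z\|^2=z_1^2+z_2^2+|z_1z_2|=\tfrac12\|z\|_2^2+\tfrac12\|z\|_1^2.$$
The norm is strictly convex, so the space is non-branching. Like every normed plane, it satisfies $\mathrm{CD}(0,2)$ [V].

Take $p=2$. Let $\mathbb P$ give equal weights to $\delta_v$, $\delta_{-v}$ and the uniform measure on $[0,1]^2$, where $v=(3,0)$. For $y\in[0,1]^2$ put
$$f_y(z)=\|z-v\|^2+\|z+v\|^2+\|z-y\|^2.$$
Expanding gives
$$f_y(z_1,z_2)-f_y(z_1,0)\ge3z_2^2+|z_2|\big(|z_1-3|+|z_1+3|-3-|z_1|\big)\ge3z_2^2.$$
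So projecting a measure onto the horizontal axis strictly lowers the barycenter functional, unless the measure is already concentrated there. Every barycenter is therefore singular.

Thus Theorem A does not extend to all non-branching $\mathrm{CD}(K,N)$ spaces, and the smoothness of the Finsler metric in Theorem B cannot be dropped.
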